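# A short proof of additivity for constructible factorization algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona and Švraka proved that, for manifolds with corners $X$ and $Y$, a constructible factorization algebra on $X\times Y$ is the same as one on $X$ with values in those on $Y$. We give a direct proof. Every finite subset of $X\times Y$ has arbitrarily small neighbourhoods $\bigsqcup_i U_i\times V_i$ with the $U_i$ disjoint, and this reduces the theorem to Kan extensions between ordinary categories of discs. The proof uses no topological operads, no gluing theorem for factorization algebras, and no previously known case of additivity.

## 1. Introduction

### The theorem

Manifolds with corners are smooth, Hausdorff and second countable. A *disc* in such a manifold $X$ is an open subset diffeomorphic to a quadrant $\mathbb R^p\times[0,\infty)^q$.

The operad $\mathrm{Disj}_X$ has the open subsets of $X$ as colours. It has one operation $(U_i)_i\to U$ if the $U_i$ are pairwise disjoint subsets of $U$, and none otherwise. Let $\mathrm{Bsc}_X$ be its full suboperad on the discs.

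A *Weiss cover* of $U$ is a family $(U_i)_{i\in I}$ of open subsets of $U$ such that every finite subset of $U$ lies in some $U_i$. A functor $F$ on $\mathrm{Open}(X)$ is a *Weiss cosheaf* if, for every such cover, $F(U)$ is the colimit of the $F(\bigcap_{i\in J}U_i)$ over nonempty finite $J\subseteq I$. By cofinality, one may instead index this colimit by the poset of these intersections, or by the sieve that the cover generates.

Let $\mathcal V$ be a symmetric monoidal $\infty$-category. As in [KSW, CŠ], the $\infty$-category $\mathrm{Fact}_X(\mathcal V)$ of *constructible factorization algebras* is the full subcategory of $\mathrm{Alg}_{\mathrm{Disj}_X}(\mathcal V)$ on those $F$ such that:

- $F$ is multiplicative: $\bigotimes_iF(U_i)\to F(\bigsqcup_iU_i)$ is an equivalence for every finite, possibly empty, disjoint family;
- $F$ is a Weiss cosheaf;
- $F$ inverts inclusions between diffeomorphic discs.

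Call $\mathcal V$ *admissible* if it has sifted colimits and $\otimes$ preserves them in each variable. Every presentably symmetric monoidal $\infty$-category is admissible.

**Main Theorem.** *Let $X,Y$ be manifolds with corners and let $\mathcal V$ be admissible. Then $\mathrm{Fact}_Y(\mathcal V)$ is admissible under the pointwise tensor product. Pushforward along $\pi\colon X\times Y\to X$, given by $(\pi_*F)(U)(V)=F(U\times V)$, is an equivalence of symmetric monoidal $\infty$-categories*
$$\pi_*\colon \mathrm{Fact}_{X\times Y}(\mathcal V)\xrightarrow{\ \simeq\ }\mathrm{Fact}_X\big(\mathrm{Fact}_Y(\mathcal V)\big).$$

### Previous results

Additivity for the little cubes operads is due to Dunn [D], and in derived form to Lurie [HA, 5.1.2.2]. Harpaz [H] reworked Lurie's proof. Ginot [G] treated locally constant factorization algebras on smooth manifolds and conjectured the stratified statement. Berry [Be] proved a version for factorization algebras satisfying a hypercover form of descent. Boavida de Brito and Weiss [BW] proved an analogue for configuration categories.

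For presentably symmetric monoidal $\mathcal V$, the equivalence above is the main theorem of Carmona and Švraka [CŠ]. Their proof has three parts:

1. They identify factorization algebras with algebras over a topological operad. This uses [KSW], adapted Riemannian metrics, and fibration theorems for embedding spaces.
2. They prove additivity for generalized Swiss-cheese operads, using weak $\infty$-operads, weak approximations and the wreath product theorem.
3. They globalize by proving hyperdescent for categories of factorization algebras.

This is the only proof we know. The paper [SSS] also cites Švraka's thesis for additivity. We have not seen the thesis; the extension to conically smooth spaces announced in [CŠ] takes the corner case as its starting point. Arakawa, Carmona and Pratali [ACP] have simplified operadic localization arguments, while noting that the approximation machinery remains crucial in Lurie's approach to additivity and its generalizations.

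### What is new

The contribution is the proof. It works directly on $X\times Y$ and needs none of the machinery listed in 1–3. Its external inputs are the general facts in §2. There are two main points.

- Constructible functors on finite unions of discs can be computed on any basis, even one that is not closed under disjoint unions or intersections (Proposition 2). This follows from a bar resolution.
- For the basis of sets $\bigsqcup_iU_i\times V_i$ with the $U_i$ disjoint, additivity is an explicit right Kan extension (Lemma 6).

We also weaken the hypothesis on $\mathcal V$ to one that $\mathrm{Fact}_Y(\mathcal V)$ inherits, so the theorem can be iterated. We do not reprove the Swiss-cheese and hyperdescent theorems of [CŠ], since we do not need them.

Several ideas are borrowed. Applying the Seifert–van Kampen theorem to configuration spaces is Lurie's method. Our basis is a geometric form of his wreath product, and Lemma 6 replaces [HA, 2.4.4.3]. Proposition 2 is related to the localization theorems of [AFT, KSW], although the latter requires closure under disjoint unions, which our basis lacks. Versions of the results in §5 appear in [HA, AFT, KSW], and the covering argument of Lemma 7 is used in [A]. We prove all of these statements here in the form we need.

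## 2. Conventions and standard tools

We write $\mathcal S$ for the $\infty$-category of spaces. Limits, colimits and Kan extensions are $\infty$-categorical.

The *depth* of a point of $\mathbb R^p\times[0,\infty)^q$ is the number of its last $q$ coordinates that vanish. Depth is invariant under local diffeomorphisms and additive under products. The *core* of a disc is its set of points of maximal depth, a copy of $\mathbb R^p$.

A *multidisc* is a finite, possibly empty, disjoint union of discs. Let $D(X)$ be the poset of multidiscs in $X$. A *centre* of a multidisc is a set consisting of one point from the core of each component.

An inclusion $U\subseteq U'$ of multidiscs is an *expansion* if it is bijective on components and corresponding components are diffeomorphic. Equivalently, some centre of $U$ is a centre of $U'$; in that case every centre of $U$ is. An inclusion $U\times V\subseteq U'\times V'$ of products of discs is an expansion exactly when both factors are.

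A functor is *constructible* if it inverts all expansions in its domain. Let $\mathrm{Alg}^c_X(\mathcal V)$ be the $\infty$-category of $\mathrm{Bsc}_X$-algebras that invert expansions of discs.

Besides basic $\infty$-category theory [HTT], we use the following facts.

**(T1) Cofinality.** Right adjoints are cofinal, and so are localizations [Ci, 7.1.10]. Call a functor a *local system* if it inverts all morphisms. It follows that restriction along a weak homotopy equivalence does not change the colimit of a local system.

**(T2) Seifert–van Kampen** [HA, A.3.1]. Let $c\colon K\to\mathrm{Open}(T)$ be a functor, where $T$ is a topological space and $K$ is small. If the full subcategory $\{k: t\in c(k)\}$ is weakly contractible for every $t\in T$, then $\operatorname{hocolim}_Kc\to T$ is a weak homotopy equivalence.

**(T3) Bar resolution** [HA, §4.7.2–4.7.3]. Let $j^*$ be a conservative, colimit-preserving functor between cocomplete $\infty$-categories, with left adjoint $j_!$. Then each object $F$ is the colimit of the simplicial object $(j_!j^*)^{\bullet+1}F$. Indeed, the augmented simplicial object splits after applying $j^*$.

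**(T4) Algebras** [HA, 3.2.4.1–3.2.4.4 and 3.2.3.1]. The $\infty$-category $\mathrm{Alg}_{\mathcal P}(\mathcal V)$ is symmetric monoidal under the pointwise tensor product. If $\mathcal V$ is admissible, it has sifted colimits, computed pointwise. The $\infty$-category $\mathrm{Alg}_{\mathcal O}(\mathrm{Alg}_{\mathcal P}(\mathcal V))$ is that of *bifunctors*: functors $\mathcal O^\otimes\times\mathcal P^\otimes\to\mathcal V^\otimes$ over the smash product of finite pointed sets that send pairs of inert maps to inert maps.

**(T5) Free algebras** [HA, 3.1.3.1–3.1.3.3 and 3.1.1.15–3.1.1.16]. We state this for $\mathrm{Bsc}_X\subseteq\mathrm{Disj}_X$. A $\mathrm{Bsc}_X$-algebra $A$ defines a functor
$$A^\otimes\colon D(X)\to\mathcal V,\qquad V\mapsto\bigotimes_{C\in\pi_0V}A(C).$$
A $\mathrm{Disj}_X$-algebra $F$ with a map $A\to F|_{\mathrm{Bsc}_X}$ is *free on $A$* if its structure maps exhibit each $F(U)$ as $\operatorname{colim}_{D(U)}A^\otimes$, and these colimits are preserved by every functor $v\otimes-$. A free algebra exists whenever these colimits exist and are so preserved. It satisfies $\mathrm{Map}(F,F')\simeq\mathrm{Map}(A,F'|_{\mathrm{Bsc}_X})$ for all $F'$.

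## 3. Change of basis

A full subposet $B\subseteq D(X)$ is a *basis* if, for every finite $S\subseteq X$, every neighbourhood of $S$ contains a member of $B$ with centre $S$. For example, $D(X)$ is a basis.

For $U$ open, put $B(U)=\{V\in B:V\subseteq U\}$. A prefix $w$ denotes the subcategory with the same objects and only the expansions as morphisms.

**Lemma 1.** *Let $B$ be a basis. The following are weak homotopy equivalences:*

*(a) $wB(U)\to wD(U)$, for every open $U$;*

*(b) $wB(U)\to wB(U')$, for every expansion $U\subseteq U'$ in $D(X)$.*

*Proof.* Let $U^\delta$ be the topological disjoint union, over $k$, of the subspaces of points of depth $k$ in $U$. Let $\mathrm{Conf}(U)$ be the disjoint union, over $n\ge0$, of the spaces of unordered configurations of $n$ points in $U^\delta$.

The centres of a multidisc $V\subseteq U$ form an open subset $c(V)\subseteq\mathrm{Conf}(U)$. It is a product of cores, hence contractible. This defines a functor $c$ on $wB(U)$. For each $S\in\mathrm{Conf}(U)$, the members of $B(U)$ with centre $S$ form a nonempty, downward directed poset, and all inclusions between them are expansions. So (T2) gives weak homotopy equivalences
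$$|wB(U)|\longleftarrow\operatorname{hocolim}_{wB(U)}c\longrightarrow\mathrm{Conf}(U),$$
natural in $B$ and $U$. This proves (a).

For (b), we show that $\mathrm{Conf}(U)\to\mathrm{Conf}(U')$ is a homotopy equivalence. Since $\mathrm{Conf}$ takes finite disjoint unions to products, it suffices to treat a smooth open embedding $f\colon Q\to Q$ of a quadrant. The point $f(0)$ lies in the core, so translations by its multiples preserve $Q$ and depth. Hence
$$f_t(x)=t\,f(0)+\frac{f(tx)-f(0)}{t}\qquad(0<t\le1)$$
is a family of depth-preserving injections $Q\to Q$, with $f_1=f$. It extends continuously to $t=0$ by the derivative $f_0=d_0f$, which is a linear automorphism of $Q$. Thus $\mathrm{Conf}(f)$ is homotopic to a homeomorphism. ∎

**Proposition 2.** *Let $i\colon B\subseteq D(X)$ be a basis and let $\mathcal C$ be cocomplete.*

*(a) The left Kan extension $i_!F$ of a constructible functor $F\colon B\to\mathcal C$ is constructible.*

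*(b) Every constructible functor $D(X)\to\mathcal C$ is left Kan extended from $B$.*

*Proof.* Let $j\colon wB\to B$ be the inclusion. For a local system $L\colon wB\to\mathcal C$ we have
$$(i_!j_!L)(U)=\operatorname{colim}_{wB(U)}L .$$
By Lemma 1(b) and (T1), this functor is constructible. So is its restriction $j_!L$ to $B$.

Let $F\colon B\to\mathcal C$ be constructible, which means that $j^*F$ is a local system. By induction, each $(j_!j^*)^{n+1}F$ has the form $j_!L_n$ with $L_n$ a local system. Since $j$ is bijective on objects, (T3) applies and gives $F\simeq\operatorname{colim}_nj_!L_n$. Therefore $i_!F\simeq\operatorname{colim}_ni_!j_!L_n$ is constructible. This proves (a).

Now apply the same resolution with $D(X)$ as the basis. It writes any constructible functor on $D(X)$ as a colimit of functors $U\mapsto\operatorname{colim}_{wD(U)}L$, with $L$ a local system on $wD(X)$. By Lemma 1(a), such a functor is equivalent to $i_!j_!(L|_{wB})$. The essential image of the fully faithful left adjoint $i_!$ is closed under colimits. This proves (b). ∎

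## 4. Additivity on discs

The product of discs is a bifunctor from $\mathrm{Bsc}_X$ and $\mathrm{Bsc}_Y$ to $\mathrm{Bsc}_{X\times Y}$.

**Theorem 3.** *For every symmetric monoidal $\infty$-category $\mathcal V$, restriction along this bifunctor is an equivalence*
$$\mathrm{Alg}^c_{X\times Y}(\mathcal V)\to\mathrm{Alg}^c_X\big(\mathrm{Alg}^c_Y(\mathcal V)\big).$$

Write $O_X=\mathrm{Bsc}_X^\otimes$. Its objects are finite families $T=(T_i)_{i\in I}$ of discs, not necessarily disjoint. A morphism $T\to T'$ is a partially defined map $\alpha\colon I\to I'$ such that, for each $i'$, the discs $T_i$ with $\alpha(i)=i'$ are pairwise disjoint subsets of $T'_{i'}$.

Identify a multidisc with its family of components. The multidiscs then span a full subcategory $D_*(X)\subseteq O_X$, in which
$$\mathrm{Hom}(U,U')=\{\text{unions of components of }U\text{ that are contained in }U'\}.$$
We call this union the *domain* of the morphism. Composition intersects domains, and $\varnothing$ is a zero object. The everywhere defined morphisms form the poset $D(X)$. If $B\subseteq D(X)$ is closed under passing to unions of components, let $B_*\subseteq D_*(X)$ be the full subcategory on $B$.

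In each of these categories, an object has projections to its constituent discs. A functor to $\mathcal C$ is a *monoid* if it sends these projections to product cones. In particular, it sends $\varnothing$ to a terminal object. On a product of two such categories, "monoid" and "constructible" are meant in each variable separately.

We write $\mathrm{Mon}(-,\mathcal C)$ for the $\infty$-category of monoids and $\mathrm{Mon}^c(-,\mathcal C)$ for the constructible ones. A monoid is constructible as soon as it inverts expansions of single discs.

We twice use the following consequence of the triangle identities.

> $(*)$ Suppose that restriction along a functor preserves monoids and is conservative on them. Suppose that, for every monoid $A$, the right Kan extension $\bar A$ is a monoid and the counit from the restriction of $\bar A$ to $A$ is an equivalence. Then restriction is an equivalence on monoids.

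### Step 1. Disjoint families suffice

**Lemma 4.** *For complete $\mathcal C$, restriction $\mathrm{Mon}(O_X,\mathcal C)\to\mathrm{Mon}(D_*(X),\mathcal C)$ is an equivalence.*

*Proof.* Restriction is conservative, and the counit is an equivalence because $D_*(X)$ is a full subcategory. By $(*)$, it remains to show that the right Kan extension $\bar A$ of a monoid $A$ is a monoid.

Fix $T=(T_i)_{i\in I}$. Let $K$ be the poset of subsets $J\subseteq I$ for which the subfamily $T_J$ is disjoint, ordered by reverse inclusion. The projections $T\to T_J$ give a functor from $K$ to the comma category $T/D_*(X)$.

Any morphism $f\colon T\to U$ to a multidisc is defined on a set $J(f)\in K$. It factors through $T\to T_J$ exactly when $J\supseteq J(f)$, and then uniquely. So $K\to T/D_*(X)$ has a right adjoint $f\mapsto J(f)$, and limits may be computed on $K$:
$$\bar A(T)\simeq\lim_{J\in K}A(T_J)\simeq\lim_{J\in K}\prod_{i\in J}A(T_i)\simeq\prod_{i\in I}A(T_i).$$
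The last equivalence holds because the diagram is right Kan extended from the discrete set of singletons in $K$. ∎

### Step 2. A basis suffices

**Lemma 5.** *Let $B$ be a basis of a manifold with corners $Z$, closed under passing to unions of components. Then restriction $\mathrm{Mon}^c(D_*(Z),\mathcal S)\to\mathrm{Mon}^c(B_*,\mathcal S)$ is an equivalence.*

*Proof.* Let $W\in D(Z)$. The inclusion of $B(W)$ into the comma category $B_*/W$ has a left adjoint, which sends a morphism to its domain. This inclusion is therefore cofinal. So left Kan extension along $B_*\subseteq D_*(Z)$, restricted to $D(Z)$, agrees with left Kan extension along $B\subseteq D(Z)$. By Proposition 2, restriction and left Kan extension are inverse equivalences between constructible functors on $D_*(Z)$ and on $B_*$.

It remains to show that a constructible functor $A$ on $D_*(Z)$ is a monoid if its restriction to $B_*$ is. Given $W$, choose $P\in B(W)$ sharing a centre with $W$. In the commutative square
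$$\begin{array}{ccc}
A(P)&\longrightarrow&\prod_{C\in\pi_0W}A(P\cap C)\\
\downarrow&&\downarrow\\
A(W)&\longrightarrow&\prod_{C\in\pi_0W}A(C)
\end{array}$$
the vertical maps come from expansions, and the top map is an equivalence. Hence so is the bottom map. ∎

### Step 3. Columns

For the rest of this section, let $B\subseteq D(X\times Y)$ consist of the multidiscs
$$W=\bigsqcup_{i\in I}U_i\times V_i,$$
where $I$ is finite, the $U_i$ are pairwise disjoint discs in $X$, and the $V_i$ are multidiscs in $Y$. It is closed under passing to unions of components.

It is also a basis. Given a finite $S\subseteq X\times Y$, choose small disjoint discs $U_x$ centred at the points of its projection to $X$, and likewise discs $V_y$ in $Y$. Then $\bigsqcup_{(x,y)\in S}U_x\times V_y$ belongs to $B$, has centre $S$, and can be made to lie in any given neighbourhood of $S$.

Taking products of multidiscs, and of domains of morphisms, defines a functor
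$$\mu\colon D_*(X)\times D_*(Y)\to B_* .$$

**Lemma 6.** *Restriction $\mu^*\colon\mathrm{Mon}(B_*,\mathcal S)\to\mathrm{Mon}(D_*(X)\times D_*(Y),\mathcal S)$ is an equivalence.*

*Proof.* Every disc in $B$ is a product, so $\mu^*$ is conservative. Let $A$ be a monoid on $D_*(X)\times D_*(Y)$. Note that $A(U,V)$ is contractible if $U$ or $V$ is empty. The right Kan extension of $A$ is
$$\bar A(W)=\mathrm{Nat}(h^W,A),\qquad h^W(U',V')=\mathrm{Hom}(W,U'\times V').$$
We prove two claims.

(i) If $U$ is a disc and $V$ is a multidisc, the counit $\bar A(U\times V)\to A(U,V)$ is an equivalence.

(ii) If $W=\bigsqcup_iW_i$ with $W_i=U_i\times V_i$ as above, the projections induce an equivalence $\bar A(W)\to\prod_i\bar A(W_i)$.

Together they show that $\bar A$ is a monoid. The counit is then a map of monoids that is an equivalence on pairs of discs, hence everywhere, and $(*)$ applies.

*Proof of (i).* Write $y^{U,V}=\mathrm{Hom}(U,-)\times\mathrm{Hom}(V,-)$. The counit is induced by the product map $y^{U,V}\to h^{U\times V}$.

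Since $U$ is connected, every union of components of $U\times V$ has the form $U\times V_0$. So the product map is surjective, and its only effect is to collapse to a point the subfunctor $N$ of pairs in which at least one domain is empty. Thus
$$N=y^{U,\varnothing}\amalg_{y^{\varnothing,\varnothing}}y^{\varnothing,V},\qquad h^{U\times V}=y^{U,V}\amalg_Ny^{\varnothing,\varnothing}.$$
Both are pushouts of set-valued functors along injections, so they are also pushouts of space-valued functors. Apply $\mathrm{Nat}(-,A)$. The spaces $A(U,\varnothing)$, $A(\varnothing,V)$ and $A(\varnothing,\varnothing)$ are contractible. Hence $\mathrm{Nat}(N,A)$ is contractible and $\mathrm{Nat}(h^{U\times V},A)\simeq A(U,V)$.

*Proof of (ii).* Consider the full subcategories
$$R_i\subseteq R\subseteq D_*(X)\times D_*(Y),$$
where $(U',V')\in R$ if $U'$ is a union of some of the discs $U_i$, and $(U',V')\in R_i$ if $U'\in\{\varnothing,U_i\}$. The description of morphisms in $D_*(X)$ gives two adjunctions.

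- The inclusion of $R$ has a right adjoint $r$, which replaces $U'$ by the union of the $U_i$ contained in it. So precomposition with $r$ is left Kan extension from $R$.
- The inclusion $R_i\subseteq R$ has a left adjoint $p_i$, which replaces $U'$ by $U'\cap U_i$. So precomposition with $p_i$ is right Kan extension from $R_i$.

Let $h$ be $h^W$ or one of the $h^{W_j}$. If a component of $W_i$ lies in $U'\times V'$, then $U_i\subseteq U'$. Hence $h\cong h|_R\circ r$. Since $A$ is a monoid in its first variable, $A|_R\simeq\prod_iA|_{R_i}\circ p_i$. Restriction therefore gives equivalences
$$\mathrm{Nat}(h,A)\simeq\mathrm{Nat}(h|_R,A|_R)\simeq\prod_i\mathrm{Nat}(h|_{R_i},A|_{R_i}).$$

Because the $U_i$ are disjoint, the map $h^{W_i}\to h^W$ is an isomorphism on $R_i$. For $j\ne i$, the functor $h^{W_j}|_{R_i}$ is the one-point functor. It is corepresented by $(\varnothing,\varnothing)$, so it contributes a contractible factor. The map in (ii) is thereby identified with the identity of $\prod_i\mathrm{Nat}(h^{W_i}|_{R_i},A|_{R_i})$. ∎

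### Proof of Theorem 3

We first show that, for every $\mathcal C$ with finite products, the restriction
$$\rho_{\mathcal C}\colon\mathrm{Mon}^c(O_{X\times Y},\mathcal C)\to\mathrm{Mon}^c(O_X\times O_Y,\mathcal C)$$
is an equivalence.

*Spaces.* The equivalences of Lemmas 4 and 6 preserve and reflect constructibility, since it is a condition on expansions of single discs. With values in $\mathcal S$, Lemmas 4, 5 and 6 thus give equivalences
$$\mathrm{Mon}^c(O_{X\times Y})\to\mathrm{Mon}^c(D_*(X\times Y))\to\mathrm{Mon}^c(B_*)\to\mathrm{Mon}^c(D_*(X)\times D_*(Y)).$$
Their composite is $\rho_{\mathcal S}$ followed by restriction from $O_X\times O_Y$ to $D_*(X)\times D_*(Y)$. The latter is an equivalence by Lemma 4 applied in each variable, using $\mathrm{Mon}(P\times P',\mathcal S)=\mathrm{Mon}(P,\mathrm{Mon}(P',\mathcal S))$. So $\rho_{\mathcal S}$ is an equivalence.

*Categories with finite products.* Enlarging the universe, assume that $\mathcal C$ is small. For presheaves on $\mathcal C$, the restriction functor is $\mathrm{Fun}(\mathcal C^{\mathrm{op}},\rho_{\mathcal S})$, which is an equivalence. The Yoneda embedding preserves finite products, and every disc in $X\times Y$ is an expansion of a product of discs. So a constructible presheaf-valued monoid on $O_{X\times Y}$ has representable values if and only if its restriction to $O_X\times O_Y$ does. Hence $\rho_{\mathcal C}$ is an equivalence.

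*General $\mathcal V$.* Let $\mathcal U\to\mathrm{Cat}_\infty$ be the universal cocartesian fibration, in a universe containing $\mathcal V$. Its objects are pairs $(\mathcal A,a\in\mathcal A)$. A morphism $(\mathcal A,a)\to(\mathcal A',a')$ is a functor $f$ together with a map $f(a)\to a'$. Finite products in $\mathcal U$ exist and are formed in each entry. Thus a cone over a finite product cone of $\mathrm{Cat}_\infty$ is a product cone exactly when its legs are cocartesian.

The fibration $\mathcal V^\otimes\to\mathrm{Fin}_*$ is the pullback of $\mathcal U$ along a commutative monoid $v\colon\mathrm{Fin}_*\to\mathrm{Cat}_\infty$. Let $P$ be $O_{X\times Y}$ or $O_X\times O_Y$, mapping to $\mathrm{Fin}_*$ by the index set or by the product of the two index sets. Then $v$ pulls back to a constructible monoid $v_P$ on $P$. The fibre of
$$\mathrm{Mon}^c(P,\mathcal U)\to\mathrm{Mon}^c(P,\mathrm{Cat}_\infty)$$
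over $v_P$ is the $\infty$-category of constructible functors $P\to\mathcal V^\otimes$ over $\mathrm{Fin}_*$ that send projections to cocartesian maps.

Preservation of inert maps can be checked on projections [HA, 2.1.2.9]. By (T4), the two fibres are therefore $\mathrm{Alg}^c_{X\times Y}(\mathcal V)$ and $\mathrm{Alg}^c_X(\mathrm{Alg}^c_Y(\mathcal V))$. The equivalences $\rho_{\mathcal U}$ and $\rho_{\mathrm{Cat}_\infty}$ induce the required equivalence between them. ∎

## 5. From discs to all open sets

**Lemma 7.** *A map of Weiss cosheaves on $X$ that is an equivalence on multidiscs is an equivalence.*

*Proof.* First let $U$ be an open subset of a multidisc, and identify the components of that multidisc with quadrants. A *box* in a quadrant is a product of nonempty, relatively open intervals. Boxes are discs, and an intersection of two boxes is a box or empty. So the finite disjoint unions of boxes in $U$ form a Weiss cover by multidiscs that is closed under intersections. Hence the map is an equivalence on $U$.

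For arbitrary $U$, the open subsets of $U$ that lie in some multidisc form a Weiss cover closed under intersections. Apply the first case to its members. ∎

**Proposition 8.** *Let $\mathcal C$ be any $\infty$-category. A constructible functor $F\colon\mathrm{Open}(X)\to\mathcal C$ is a Weiss cosheaf if and only if, for every open $U$, the canonical cocone exhibits*
$$F(U)\simeq\operatorname{colim}_{D(U)}F.\tag{1}$$

*Proof.* Both conditions can be tested after applying the functors $\mathrm{Map}(-,c)\colon\mathcal C\to\mathcal S^{\mathrm{op}}$. So we may assume that $\mathcal C$ is cocomplete.

Assume (1), and let $\mathfrak S$ be the sieve generated by a Weiss cover of $U$. Then $B=\mathfrak S\cap D(U)$ is a basis of $U$. By (1), $F|_{\mathfrak S}$ is left Kan extended from $B$. By Proposition 2(b), so is $F|_{D(U)}$. Hence
$$\operatorname{colim}_{\mathfrak S}F\simeq\operatorname{colim}_BF\simeq\operatorname{colim}_{D(U)}F\simeq F(U).$$

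Conversely, let $F$ be a Weiss cosheaf and let $F'$ be the left Kan extension of $F|_{D(X)}$. We have just shown that $F'$ is a Weiss cosheaf. By Lemma 7, $F'\to F$ is an equivalence. ∎

**Lemma 9.** *The localization $\mathcal D(U)$ of $D(U)$ at the expansions is sifted. Hence, by (T1), the colimit of a constructible functor on $D(U)$ is a sifted colimit.*

*Proof.* The $\infty$-category $\mathcal D(U)$ is nonempty. Fix objects $a,b$ in it. The functor
$$H(V,V')=\mathrm{Map}_{\mathcal D(U)}(a,V)\times\mathrm{Map}_{\mathcal D(U)}(b,V')$$
is constructible on $D(U)\times D(U)=D(U\amalg U)$. By Proposition 8, its left Kan extension $\widehat H$ is a Weiss cosheaf on $U\amalg U$.

If $(V_i)$ is a Weiss cover of $V$, then $(V_i\amalg V_i)$ is a Weiss cover of $V\amalg V$. So $V\mapsto\widehat H(V\amalg V)$ is a constructible Weiss cosheaf on $U$. Proposition 8 now gives
$$\operatorname{colim}_{V\in D(U)}H(V,V)\simeq\widehat H(U\amalg U)\simeq\operatorname{colim}\mathrm{Map}(a,-)\times\operatorname{colim}\mathrm{Map}(b,-)\simeq *.$$
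By (T1), the left side is the classifying space of $\mathcal D(U)_{a/}\times_{\mathcal D(U)}\mathcal D(U)_{b/}$. So the diagonal of $\mathcal D(U)$ is cofinal, by Quillen's Theorem A [HTT, 4.1.3.1]. ∎

**Proposition 10.** *Let $\mathcal V$ be admissible. Then $\mathrm{Fact}_X(\mathcal V)$ contains the unit and is closed under pointwise tensor products and pointwise sifted colimits. In particular, it is admissible. Restriction is a symmetric monoidal equivalence*
$$\mathrm{Fact}_X(\mathcal V)\to\mathrm{Alg}^c_X(\mathcal V).$$

*Proof.* A multiplicative algebra that inverts expansions of discs inverts all expansions. By Proposition 8, $\mathrm{Fact}_X(\mathcal V)$ therefore consists of the multiplicative, constructible algebras satisfying (1).

The colimit in (1) is sifted by Lemma 9, and $\otimes\colon\mathcal V\times\mathcal V\to\mathcal V$ preserves sifted colimits. So all three conditions hold for the unit and are stable under tensor products and sifted colimits. Restriction is symmetric monoidal because tensor products are pointwise.

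Let $F\in\mathrm{Fact}_X(\mathcal V)$ have restriction $A$. Then $F|_{D(X)}\simeq A^\otimes$. By (1) and Lemma 9, $F$ is free on $A$. By (T5), restriction is fully faithful.

Conversely, let $A\in\mathrm{Alg}^c_X(\mathcal V)$. Then $A^\otimes$ is constructible, so the free algebra $F$ on $A$ exists by Lemma 9 and (T5). If $U$ is a multidisc, it is terminal in $D(U)$, so $F(U)\simeq A^\otimes(U)$. Thus $F$ extends $A$, is constructible, sends $\varnothing$ to the unit, and satisfies (1). For disjoint open sets $U,U'$ we have $D(U\sqcup U')=D(U)\times D(U')$, and therefore
$$F(U)\otimes F(U')\simeq\operatorname{colim}_{(V,V')\in D(U)\times D(U')}A^\otimes(V)\otimes A^\otimes(V')\simeq F(U\sqcup U').$$
So $F\in\mathrm{Fact}_X(\mathcal V)$, and restriction is essentially surjective. ∎

## 6. Proof of the Main Theorem

Proposition 10 shows that $\mathrm{Fact}_Y(\mathcal V)$ is admissible. By (T4), restriction along the bifunctor $(U,V)\mapsto U\times V$ gives a symmetric monoidal functor
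$$\pi_*\colon\mathrm{Alg}_{\mathrm{Disj}_{X\times Y}}(\mathcal V)\to\mathrm{Alg}_{\mathrm{Disj}_X}\big(\mathrm{Alg}_{\mathrm{Disj}_Y}(\mathcal V)\big).$$

Let $F\in\mathrm{Fact}_{X\times Y}(\mathcal V)$. We check that $\pi_*F$ lies in $\mathrm{Fact}_X(\mathrm{Fact}_Y(\mathcal V))$.

Taking the product with a fixed open set preserves disjoint unions, intersections and Weiss covers. So, for all open $U\subseteq X$ and $V\subseteq Y$, both $F(U\times-)$ and $F(-\times V)$ are multiplicative Weiss cosheaves.

If $U\subseteq U'$ is an expansion, then $F(U\times-)\to F(U'\times-)$ is an equivalence on multidiscs. By Lemma 7 it is an equivalence on all open sets. The same holds with $X$ and $Y$ exchanged. Hence every $F(U\times-)$ and every $F(-\times V)$ is a constructible factorization algebra.

It follows that $\pi_*F$ takes values in $\mathrm{Fact}_Y(\mathcal V)$, and that it is multiplicative and constructible. By Lemma 9 and Proposition 10, the colimit $\operatorname{colim}_{D(U)}\pi_*F$ exists in $\mathrm{Fact}_Y(\mathcal V)$ and is computed separately on each open $V\subseteq Y$. Since each $F(-\times V)$ satisfies (1), so does $\pi_*F$. By Proposition 8, $\pi_*F$ is a Weiss cosheaf with values in $\mathrm{Fact}_Y(\mathcal V)$.

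Restriction to discs now gives a commutative square
$$\begin{array}{ccc}
\mathrm{Fact}_{X\times Y}(\mathcal V)&\xrightarrow{\ \pi_*\ }&\mathrm{Fact}_X\big(\mathrm{Fact}_Y(\mathcal V)\big)\\
\downarrow&&\downarrow\\
\mathrm{Alg}^c_{X\times Y}(\mathcal V)&\longrightarrow&\mathrm{Alg}^c_X\big(\mathrm{Alg}^c_Y(\mathcal V)\big).
\end{array}$$
The left map is an equivalence by Proposition 10. So is the right map, by Proposition 10 applied to $X$ with target $\mathrm{Fact}_Y(\mathcal V)$ and then to $Y$ with target $\mathcal V$. The bottom map is an equivalence by Theorem 3.

Thus $\pi_*$ is a symmetric monoidal functor whose underlying functor is an equivalence. It is therefore an equivalence of symmetric monoidal $\infty$-categories. ∎
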